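\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\DIV}{\mathrm{div\,}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
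\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Quasi-neutral limit of drift-diffusion systems\\with discontinuous doping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transient drift-diffusion system is studied as the Debye length $\lambda$ tends to zero. The doping profile is only assumed to be bounded and measurable, so that abrupt pn-junctions are included. For the bipolar semiconductor model it is first shown, in every dimension and globally in time, that solutions converge along subsequences to a weak solution of the quasi-neutral system. The fluxes, whose mobilities degenerate, are identified through a product rule. Then a stability estimate is proved for any number of species with arbitrary nonzero valences. It gives weak-strong uniqueness for the bipolar limit system and, for doping profiles of bounded variation, convergence to regular solutions at the optimal rate $\lambda^{1/2}$.
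\end{abstract}

\section{Introduction}

Local charge neutrality is one of the basic approximations in the theory of charge transport. It underlies Shockley's analysis of the pn-junction \cite{Sho49}, and it is used for electrolytes and ion channels as well. We refer to \cite{Mar86,MRS90} for semiconductors and to \cite{EL07,CIL21} for ions.

Given a bounded domain $\Omega\subset\R^d$ and a time $T>0$, we consider concentrations $c=(c_1,\dots,c_N)$ and an electrostatic potential $V$ which solve, in $Q:=(0,T)\times\Omega$,
\begin{subequations}\label{Eqn:DD}
\begin{align}
\pl_tc_i-\DIV(a_ic_i\nabla\varphi_i)&=-R(c),\qquad \varphi_i:=\log c_i+z_iV,\label{Eqn:DD1}\\
-\lambda^2\Delta V&=\rho:=z\cdot c+\sfC.\label{Eqn:DD2}
\end{align}
\end{subequations}
The constants $z_i$ and $a_i$ are the valences and diffusivities, $\varphi_i$ is the electrochemical (or quasi-Fermi) potential, $R$ is a recombination rate, and $\sfC=\sfC(x)$ is the doping profile. The case $N=2$, $z=(-1,1)$ is van Roosbroeck's model for electrons and holes. The scaled Debye length $\lambda$ is small, and setting it to zero gives the quasi-neutral system
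\begin{equation}\label{Eqn:QN}
\pl_tc_i-\DIV(a_ic_i\nabla\varphi_i)=-R(c),\qquad \varphi_i=\log c_i+z_iV,\qquad z\cdot c+\sfC=0 .
\end{equation}

The passage from \eqref{Eqn:DD} to \eqref{Eqn:QN} has been justified by two methods. Entropy estimates give global results for weak solutions. Gasser, Levermore, Markowich and Schmeiser \cite{GLMS01} treat in this way regular doping profiles that do not change sign, and J\"ungel and Peng \cite{JP01} treat plasmas without doping. Asymptotic expansions and energy estimates around smooth limit solutions allow for a change of sign, but require smooth doping. This is due to Wang, Xin and Markowich \cite{WXM06} in one dimension; see also \cite{Wan06,WW10}. For discontinuous doping there are results on stationary problems, e.g.\ \cite{Mar86,CDMS00,EL07}, and an asymptotic study of the transient junction \cite{Rin87}. To our knowledge, the convergence of transient solutions has remained open for the standard model of a device, the abrupt junction, where $\sfC$ jumps and changes sign.

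In this paper we assume only that $\sfC\in L^\infty(\Omega)$. Our first result, Theorem \ref{Th:Limit}, is the global limit passage for the bipolar model. It holds on Lipschitz domains, for arbitrary applied voltages, and for contacts that need not be neutral. The second result, Theorem \ref{Th:Stab}, compares solutions of \eqref{Eqn:DD} for general $N$ with solutions of \eqref{Eqn:QN} whose potentials $\varphi_i$ are Lipschitz in space. No boundary or interior layer has to be constructed for this. For an insulated one-dimensional device such solutions exist for all times, and we obtain the exact order of the error (Corollary \ref{Cor:1D}).

The difficulty lies in the fluxes. The free energy controls $\sqrt{c_i}\,\nabla\varphi_i$ in $L^2(Q)$. The usual entropy method expands this square to bound $\nabla\sqrt{c_i}$ and $\sqrt{c_i}\,\nabla V$ separately, which produces the term $\nabla\sfC\cdot\nabla V$. At an abrupt junction these separate bounds are false, since $c_i$ and $V$ jump in the limit. We also have no bound for $\nabla\varphi_i$, because the mobility $c_i$ may degenerate. We are thus left with bounded fluxes whose limits have to be identified.

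The same situation occurs in van Oosterhout's linearization of finite-strain poro-visco-elasticity with degenerate mobility \cite{vO24}, from which we take our main idea. There the concentration is first bounded by Moser iteration. The chemical potential is then multiplied by the mobility, and the flux is recovered from the gradient of this product. In our problem the mobility has no controlled gradient. We use instead the weight
\[
\theta=\frac{c_1c_2}{1+c_1c_2}.
\]
It vanishes whenever one of the mobilities does, and its gradient is controlled across junctions, because $c_1c_2=e^{\varphi_1+\varphi_2}$ does not contain $V$. Two further changes are needed. Our potentials are not bounded in any Lebesgue space, so we apply the product rule to their truncations. And in place of a uniform $L^\infty$-bound we use level-set estimates obtained from the Poisson equation.

Some other ingredients are also borrowed. Gradients defined through truncations go back to \cite{BBG95}. Lemma \ref{Lemma:Closed} adapts compactness modulo piecewise constants, known from free discontinuity problems \cite{Fri19,FS25}. Modulated energies were used for quasi-neutral limits in \cite{Bre00}, and cut-offs in relative entropy estimates in \cite{Fis17}.

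Section \ref{Sec:Setting} contains the assumptions and the main results. Section \ref{Sec:Grad} is about gradients with a degenerate weight. The limit passage is carried out in Section \ref{Sec:Limit}, and the error estimate and uniqueness are proved in Section \ref{Sec:Stab}.

\section{Mathematical setting and main results}\label{Sec:Setting}

\subsection{Notation}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded, connected Lipschitz domain. The contacts form a closed set $\Gamma_\rmD\subset\pl\Omega$, which is either empty or of positive surface measure. We write $W^{1,s}_\rmD$ for the closure in $W^{1,s}(\Omega)$ of the smooth functions vanishing near $\Gamma_\rmD$, and $H^1_\rmD:=W^{1,2}_\rmD$. We use without comment that $\Phi(u,w)\in W^{1,s}_\rmD$ if $u\in W^{1,s}_\rmD$, $w\in W^{1,s}(\Omega)$, and $\Phi$ is Lipschitz with $\Phi(0,\cdot)=0$. The Poincar\'e inequality
\begin{equation}\label{Eqn:Poincare}
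\norm{u}_{L^1(\Omega)}\le K\norm{\nabla u}_{L^1(\Omega)}
\end{equation}
holds for $u\in W^{1,1}_\rmD$ if $\Gamma_\rmD\ne\emptyset$, and for $u\in W^{1,1}(\Omega)$ with median zero in any case.

The class $\calZ$ of test functions consists of all $\zeta\in L^\infty(Q)\cap L^2(0,T;H^1_\rmD)$ such that
\[
\norm{\nabla\zeta(\cdot)}_{L^\infty(\Omega)}\in L^4(0,T),\qquad\norm{\pl_t\zeta(\cdot)}_{L^\infty(\Omega)}\in L^1(0,T).
\]
The class $\calT$ of truncations consists of all $S\in C^1(\R)$ with $S$ and $S'$ bounded and $S(0)=0$. For $L\ge1$ we fix $S_L\in\calT$ with $S_L(y)=y$ for $|y|\le L$, $|S_L|\le2L$ and $0\le S_L'\le1$. Constants $K$ may change from line to line, but never depend on $\lambda\in[0,1]$.

\subsection{The drift-diffusion system}

We supplement \eqref{Eqn:DD} with $c(0)=c_0^\lambda$ and the boundary conditions
\[
\varphi_i=\varphi_i^\rmD,\quad V=V^\rmD\quad\text{on }\Gamma_\rmD,\qquad
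c_i\nabla\varphi_i\cdot\vec n=\nabla V\cdot\vec n=0\quad\text{on }\pl\Omega\setminus\Gamma_\rmD .
\]
Our assumptions are the following.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The $a_i$ are positive constants. The $z_i$ are nonzero real numbers, and both signs occur. We call the system \emph{bipolar} if $N=2$ and $z=(-1,1)$.
\item The doping profile satisfies $\sfC\in L^\infty(\Omega)$.
\item The boundary data satisfy $\varphi_i^\rmD,V^\rmD\in W^{1,\infty}(\Omega)$. They are taken to be zero if $\Gamma_\rmD=\emptyset$. We set $c_i^\rmD:=\exp(\varphi_i^\rmD-z_iV^\rmD)$.
\item\label{A4} Either $R\equiv0$, or the system is bipolar and $R(c)=r(c)(c_1c_2-1)$, where $r$ is locally Lipschitz on $[0,\infty)^2$ and $0<r(c)\le K/(1+|c|)$.
\end{enumerate}
In particular, $|R(c)|\le K(1+|c|)$ and $R(c)\sum_i\log c_i\ge0$.

\begin{Ex}[Abrupt junctions]
A diode or a transistor is described by the bipolar system with a piecewise constant $\sfC$ that takes both signs. The Shockley--Read--Hall rate $r(c)=(\tau_2(c_1+1)+\tau_1(c_2+1))^{-1}$, with $\tau_1,\tau_2>0$, satisfies \ref{A4}.
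\end{Ex}

\begin{Def}[Solution for $\lambda>0$]\label{Def:DD}
A solution of \eqref{Eqn:DD} is a pair $(c,V)$ with $\log c_i\in L^\infty(Q)$, $c_i-c_i^\rmD\in L^2(0,T;H^1_\rmD)$, $\pl_tc_i\in L^2(0,T;(H^1_\rmD)^*)$, $V-V^\rmD\in C([0,T];H^1_\rmD)$ and $c(0)=c_0^\lambda$, for which \eqref{Eqn:DD1} and \eqref{Eqn:DD2} hold in $(H^1_\rmD)^*$ for a.e.\ $t$.
\end{Def}

The bound for $\log c_i$ may depend on $\lambda$ in any way. For $\Gamma_\rmD=\emptyset$ the initial charge must have integral zero. Global existence for the bipolar system is classical, see \cite{GG86,MRS90}; our theorems apply to any solutions.

Write $G_i:=\nabla\varphi_i$, and define the free energy
\[
\calE_\lambda:=\sum_i\int_\Omega c_i\Big(\log\frac{c_i}{c_i^\rmD}-1\Big)\dx+\frac{\lambda^2}{2}\int_\Omega|\nabla(V-V^\rmD)|^2\dx .
\]
A solution with initial value $c_0$ satisfies, for all $\zeta\in\calZ$,
\begin{equation}\label{Eqn:W1}
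\int_\Omega c_i(t)\zeta(t)-c_{0,i}\zeta(0)\dx=\int_0^t\!\int_\Omega c_i\pl_t\zeta-a_ic_iG_i\cdot\nabla\zeta-R(c)\zeta\dx\ds .
\end{equation}
Testing \eqref{Eqn:DD1} with $\varphi_i-\varphi_i^\rmD$ and summing over $i$ shows that
\begin{equation}\label{Eqn:W2}
\calE_\lambda(t)+\int_0^t\!\int_\Omega\sum_ia_ic_iG_i\cdot(G_i-\nabla\varphi_i^\rmD)+R(c)\sum_i\log\frac{c_i}{c_i^\rmD}\dx\ds\le\calE_\lambda(0),
\end{equation}
in fact with equality.

\subsection{Passage to the quasi-neutral system}

\subsubsection*{Formal description of the limit}

By \ref{A1}, the equation $\sum_iz_ie^{\varphi_i-z_iV}+\sfC=0$ has a unique solution $V=\mathsf V(\sfC,\varphi)$, and $\mathsf V$ is smooth on $\R\times\R^N$. Thus \eqref{Eqn:QN} is a system for the potentials $\varphi_i$ alone. One expects them to keep their boundary values and to be continuous across junctions. In contrast, $V$ and $c_i$ jump together with $\sfC$, and they lose their boundary values.

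Since the mobilities may vanish, we have to say in which sense $G_i$ is a gradient. We use the product rule as the definition.

\begin{Def}[Weighted gradients]\label{Def:G}
Let $\theta\in W^{1,1}(\Omega)$ with $0\le\theta\le1$. The set $\calG(\theta)$ consists of all $Z\in L^1(\Omega;\R^d)$ that vanish a.e.\ on $\{\theta=0\}$ and for which there is a measurable $\nu:\Omega\to\R$ with
\begin{equation}\label{Eqn:Product}
\theta S(\nu)\in W^{1,1}_\rmD,\qquad\nabla\big(\theta S(\nu)\big)=S(\nu)\nabla\theta+S'(\nu)Z\qquad\text{for all }S\in\calT.
\end{equation}
We call $\nu$ a potential of $Z$, and write $\nabla\nu:=Z/\theta$ on $\{\theta>0\}$.
\end{Def}

\begin{Def}[Weak solution of the bipolar quasi-neutral system]\label{Def:QN}
A weak solution with initial value $c_0$ consists of $c_i\ge0$ with $c_i\log c_i\in L^\infty(0,T;L^1(\Omega))$ and measurable fields $G_i$ with $\sqrt{c_i}\,G_i\in L^2(Q)$, such that for a.e.\ $t$:
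\begin{itemize}
\item[(a)] $c_2-c_1+\sfC=0$, and \eqref{Eqn:W1} and \eqref{Eqn:W2} hold with $\lambda=0$ and $\calE_0(0)<\infty$;
\item[(b)] the functions $\theta:=c_1c_2/(1+c_1c_2)$ and $\theta^\rmD:=c_1^\rmD c_2^\rmD/(1+c_1^\rmD c_2^\rmD)$ satisfy
\[
\theta-\theta^\rmD\in W^{1,1}_\rmD,\qquad\nabla\theta=\theta(1-\theta)(G_1+G_2);
\]
\item[(c)] $\theta\,(G_i-\nabla\varphi_i^\rmD)\in\calG(\theta)$ for $i=1,2$.
\end{itemize}
\end{Def}

Condition (c) says that $G_i=\nabla\varphi_i$ on $\{c_1c_2>0\}$, for a potential with boundary value $\varphi_i^\rmD$. Condition (b) is the differentiated form of $c_1c_2=e^{\varphi_1+\varphi_2}$. Both are imposed in all of $\Omega$, so they contain the transmission conditions at the junctions. If $R\not\equiv0$, the integrand in \eqref{Eqn:W2} is $+\infty$ where $c_1c_2=0$. In that case every weak solution has $c_1c_2>0$ a.e.

\subsubsection*{Statement of the main results}

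\begin{Th}[Global quasi-neutral limit]\label{Th:Limit}
Let \ref{A1}--\ref{A4} hold, and let the system be bipolar. Let $(c^\lambda,V^\lambda)$ be solutions of \eqref{Eqn:DD} for a sequence $\lambda\to0$. Suppose that $c_0^\lambda\to c_0$ in $L^1(\Omega)$ and that $\calE_\lambda(0)$ converges to the energy $\calE_0(0)<\infty$ of $c_0$.
\begin{itemize}
\item[(i)] Along a subsequence,
\[
c_i^\lambda\to c_i\quad\text{in }L^1(Q),\qquad c_i^\lambda\nabla\varphi_i^\lambda\wto c_iG_i\quad\text{in }L^1(Q),
\]
where $(c,G)$ is a weak solution in the sense of Definition \ref{Def:QN}.
\item[(ii)] If $\operatorname{ess\,inf}_B\sfC>0$ on a ball $B\subset\Omega$, then for a.e.\ $t$ the field $G_1(t)$ is the gradient of a function in $H^1(B)$. The same holds for $G_2$ if $\operatorname{ess\,sup}_B\sfC<0$.
\end{itemize}
\end{Th}

The hypothesis holds, for example, if $c_0^\lambda=c_0$ is neutral and $\log c_{0,i}$ is bounded. Indeed, \eqref{Eqn:DD2} then gives $\norm{\nabla(V^\lambda(0)-V^\rmD)}_{L^2}\le\norm{\nabla V^\rmD}_{L^2}$.

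For the second result $N$ is arbitrary.

\begin{Def}[Regular solution]\label{Def:Reg}
Let $\bar\varphi_i\in\varphi_i^\rmD+\calZ$, and set
\[
\bar V:=\mathsf V(\sfC,\bar\varphi),\qquad\bar c_i:=e^{\bar\varphi_i-z_i\bar V},\qquad\bar J_i:=a_i\bar c_i\nabla\bar\varphi_i .
\]
We call $\bar\varphi$ a regular solution of \eqref{Eqn:QN} if, for a.e.\ $t$ and all $i$,
\begin{equation}\label{Eqn:Reg}
\int_\Omega\big(\pl_t\bar c_i+R(\bar c)\big)\zeta+\bar J_i\cdot\nabla\zeta\dx=0\qquad\text{for all }\zeta\in W^{1,1}_\rmD.
\end{equation}
\end{Def}

The functions $\bar c_i$ are bounded above and away from zero, but in space they are no more regular than $\sfC$. We measure the distance to a regular solution by
\begin{gather*}
h:=\sum_i\Big(c_i\log\frac{c_i}{\bar c_i}-c_i+\bar c_i\Big)\ge\sum_i\big(\sqrt{c_i}-\sqrt{\bar c_i}\big)^2,\qquad\calH:=\int_\Omega h\dx,\\
\calM_\lambda:=\calH+\frac{\lambda^2}{2}\int_\Omega|\nabla(V-V^\rmD)|^2\dx,\qquad
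\calD:=\sum_i\int_\Omega a_ic_i|G_i-\nabla\bar\varphi_i|^2\dx .
\end{gather*}

\begin{Th}[Error estimate and weak-strong uniqueness]\label{Th:Stab}
Let \ref{A1}--\ref{A4} hold, and let $\bar\varphi$ be a regular solution.
\begin{itemize}
\item[(i)] There are $K>0$ and numbers $\varepsilon_\lambda$, with $\varepsilon_\lambda\to0$ as $\lambda\to0$, such that every solution of \eqref{Eqn:DD} with $0<\lambda\le1$ satisfies
\begin{equation}\label{Eqn:Stab}
\norm{\calM_\lambda}_{L^\infty(0,T)}+\int_0^T\calD\dt\le K\big(\calM_\lambda(0)+\varepsilon_\lambda\big).
\end{equation}
\item[(ii)] If in addition $\sfC\in BV(\Omega)$ and $\bar\varphi_i\in W^{1,1}(0,T;H^1(\Omega))$, one can take $\varepsilon_\lambda=\lambda$.
\item[(iii)] In the bipolar case, \eqref{Eqn:Stab} holds with $\lambda=\varepsilon_0=0$ for every weak solution of the quasi-neutral system. In particular, a weak solution with $c_0=\bar c(0)$ equals $(\bar c,\nabla\bar\varphi)$.
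\end{itemize}
\end{Th}

For the one-dimensional result, define
\[
\mathsf n(\sfC,v):=\tfrac12\big(\sfC+\sqrt{\sfC^2+4e^v}\big),\qquad\mathsf p:=\mathsf n-\sfC,\qquad\mathsf m:=\Big(\frac1{a_1\mathsf n}+\frac1{a_2\mathsf p}\Big)^{-1}.
\]
Thus $(\mathsf n,\mathsf p)$ is the neutral state with $\mathsf{np}=e^v$.

\begin{Cor}[Insulated one-dimensional device]\label{Cor:1D}
Let \ref{A1}--\ref{A4} hold for the bipolar system with $\Omega=(0,1)$, $\Gamma_\rmD=\emptyset$ and smooth $R$. Let $c_0^\lambda=c_0=(\mathsf n,\mathsf p)(\sfC,v_0)$, where $v_0\in W^{1,\infty}(0,1)$ and $\mathsf m(\sfC,v_0)v_0'\in H^1_0(0,1)$. Then, for every $T$, the quasi-neutral system has exactly one weak solution $\bar c$, this solution is regular, and
\[
e_\lambda:=\sum_i\big\lVert\sqrt{c_i^\lambda}-\sqrt{\bar c_i}\big\rVert_{L^\infty(0,T;L^2(\Omega))}\to0 .
\]
If $\sfC\in BV(0,1)$, then $e_\lambda\le K\lambda^{1/2}$. If moreover $\sfC$ has a jump, then $e_\lambda\ge K^{-1}\lambda^{1/2}$ for small $\lambda$.
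\end{Cor}

\begin{Rem}
\begin{itemize}
\item[(i)] If $R\not\equiv0$, Theorem \ref{Th:Limit}(i) identifies both fluxes a.e., for every $\sfC\in L^\infty(\Omega)$. If $R\equiv0$, we do not exclude that $c_1c_2=0$ on a set of positive measure. Only the flux of the majority carriers can be nonzero there. Part (ii) identifies it when $\sfC$ is continuous a.e., in particular when $\sfC$ is piecewise continuous.
\item[(ii)] We do not claim uniqueness of weak solutions when no regular solution exists.
\item[(iii)] For $N>2$ we do not claim global existence for \eqref{Eqn:DD}. Estimate \eqref{Eqn:Stab} holds, with the same constants, on every interval $[0,T']\subset[0,T]$ on which the solution exists.
\end{itemize}
\end{Rem}

\section{Gradients with a degenerate weight}\label{Sec:Grad}

We show that $\calG(\theta)$ is a linear space which is stable under weak convergence of the weight. The formula for the gradient in \eqref{Eqn:Product} remains true if a constant is added to $S$.

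\begin{Lemma}\label{Lemma:Linear}
The set $\calG(\theta)$ is a linear space, and it contains $\theta\nabla\nu$ for every $\nu\in W^{1,1}_\rmD$.
\end{Lemma}

\begin{proof}
Only additivity needs an argument. Let $Z_1,Z_2$ have potentials $\nu_1,\nu_2$. For $\delta>0$, the functions $f_k:=\theta S_L(\nu_k)/(\theta+\delta)$ belong to $W^{1,1}_\rmD$, and
\[
\theta\nabla f_k=\frac{\theta}{\theta+\delta}S_L'(\nu_k)Z_k+\frac{\delta\theta}{(\theta+\delta)^2}S_L(\nu_k)\nabla\theta .
\]
For $S\in\calT$ we apply the ordinary product rule to $\theta S(f_1+f_2)\in W^{1,1}_\rmD$. Let $\delta\to0$ and then $L\to\infty$. Since $\nabla\theta=0$ a.e.\ on $\{\theta=0\}$, dominated convergence gives \eqref{Eqn:Product} for $\nu_1+\nu_2$ and $Z_1+Z_2$.
\end{proof}

\begin{Lemma}[Weak closedness]\label{Lemma:Closed}
Let $0\le\theta_j\le1$ and $\theta_j\wto\theta$ in $W^{1,1}(\Omega)$. Let $Z_j\in\calG(\theta_j)$ and $Z_j\wto Z$ in $L^1(\Omega)$, where $Z=0$ a.e.\ on $\{\theta=0\}$. Then $Z\in\calG(\theta)$.
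\end{Lemma}

\begin{proof}
Let $\nu_j$ be a potential of $Z_j$. These functions may diverge at different speeds on different parts of $\Omega$. We will find these parts and subtract a constant on each of them.

\textit{Step 1.} Fix $s>1$ with $W^{1,1}(\Omega)\hookrightarrow L^s(\Omega)$, and $\zeta\in C^1_c((-1,2))$ with $\zeta=1$ on $[0,1]$. For $k\in\mathbb Z$, the Sobolev inequality for $\theta_j\zeta(\nu_j-k)$ gives
\[
m_j^k:=\norm{\theta_j}_{L^s(\{k\le\nu_j<k+1\})}\le K\int_{\{k-1<\nu_j<k+2\}}\theta_j+|\nabla\theta_j|+|Z_j|\dx .
\]
Hence $\sum_km_j^k\le K$. Choose distinct integers $k_j(1),k_j(2),\dots$ such that each one maximizes $m_j^k$ among the integers not chosen before. After $L$ choices, all remaining $k$ satisfy $m_j^k\le K/L$. Therefore
\begin{equation}\label{Eqn:Tight}
\sum_{k\notin\{k_j(1),\dots,k_j(L)\}}(m_j^k)^s\le KL^{1-s}.
\end{equation}
We also set $k_j(0):=0$.

\textit{Step 2.} For each $l\ge0$, the sequence $\theta_j\arctan(\nu_j-k_j(l))$ is bounded in $W^{1,1}(\Omega)$. We pass to a diagonal subsequence along which $\theta_j\to\theta$ a.e., each difference $k_j(l)-k_j(l')$ converges in $[-\infty,\infty]$, and each $\nu_j-k_j(l)$ converges in $[-\infty,\infty]$ a.e.\ on $\{\theta>0\}$. Let $A_l\subset\{\theta>0\}$ be the set where the last limit is finite.

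By Fatou's lemma and \eqref{Eqn:Tight}, the integral of $\theta^s$ outside $A_1\cup\dots\cup A_L$ is at most $KL^{1-s}$. So the sets $A_l$ cover $\{\theta>0\}$ up to a null set. Two of them coincide if $k_j(l)-k_j(l')$ has a finite limit, and are disjoint otherwise. We keep one index from each class of indices with finite limiting differences, and we keep $l=0$. Then $|k_j(l)|\to\infty$ for all other retained indices. For these retained $l$, including $0$, define
\[
\nu:=\lim_{j\to\infty}\big(\nu_j-k_j(l)\big)\quad\text{on }A_l,
\]
and put $\nu:=0$ on $\{\theta=0\}$.

\textit{Step 3.} Let $S\in\calT$ have compact support, and let $l$ be a retained index. For large $j$ we have $S(\cdot-k_j(l))\in\calT$, so $u_j:=\theta_jS(\nu_j-k_j(l))\in W^{1,1}_\rmD$. These functions converge a.e.\ to $u^l:=1_{A_l}\theta S(\nu)$, and their gradients
\[
\nabla u_j=S(\nu_j-k_j(l))\nabla\theta_j+S'(\nu_j-k_j(l))Z_j
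\]
are equi-integrable. Hence $u^l\in W^{1,1}_\rmD$.

On $\{\theta>0\}$ each term of $\nabla u_j$ is the product of a bounded, a.e.\ convergent sequence and a weakly convergent one. On $\{\theta=0\}$ we have $u^l=0$, and thus $\nabla u^l=0$ a.e. It follows that
\[
\nabla u^l=1_{A_l}\big(S(\nu)\nabla\theta+S'(\nu)Z\big).
\]
The sum over the retained indices converges in $W^{1,1}(\Omega)$ and yields \eqref{Eqn:Product}. A general $S\in\calT$ is the pointwise limit, together with its derivative, of compactly supported elements of $\calT$ with uniform bounds. Dominated convergence completes the proof.
\end{proof}

\section{Limit passage to the quasi-neutral system}\label{Sec:Limit}

For a solution of \eqref{Eqn:DD}, let $q:=z\cdot c$ be the mobile charge and let $\sigma:=\sum_iz_i^2c_i$. From $\nabla c_i=c_i(G_i-z_i\nabla V)$ and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{Eqn:q}
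\sigma\nabla V=\sum_iz_ic_iG_i-\nabla q,\qquad\nabla V\cdot\nabla q\le\frac12\sum_ic_i|G_i|^2-\frac{|\nabla q|^2}{2\sigma}.
\end{equation}

\subsection{A priori estimates}

The first estimates concern level sets on which the sign of $\rho$ is known. No derivative of $\sfC$ enters. Set $q_0:=1+\norm{\sfC}_{L^\infty}+\norm{z\cdot c^\rmD}_{L^\infty}$.

\begin{Lemma}[Level-set estimates]\label{Lemma:Level}
Every solution of \eqref{Eqn:DD} has the following properties for a.e.\ $t$.
\begin{itemize}
\item[(i)] $\displaystyle\int_{\{|q|>q_0\}}\frac{|\nabla q|^2}{\sigma}\dx\le\int_{\{|q|>q_0\}}\sum_ic_i|G_i|^2\dx$.
\item[(ii)] If the system is bipolar, $\sfC\ge2\kappa>0$ a.e.\ in a ball $B\subset\Omega$, and $\eta\in C_c^\infty(B;[0,1])$, then
\[
\int_{\{c_1<\kappa\}}\eta^2\frac{|\nabla c_1|^2}{c_1}\dx\le\int_\Omega c_1|G_1|^2+2\lambda^2|\nabla\eta|^2|\nabla V|^2\dx .
\]
\end{itemize}
\end{Lemma}

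\begin{proof}
(i) Test \eqref{Eqn:DD2} with $\operatorname{sign}(q)(|q|-q_0)_+\in H^1_\rmD$. Its product with $\rho$ is nonnegative, so $\int_{\{|q|>q_0\}}\nabla V\cdot\nabla q\dx\ge0$. Now use \eqref{Eqn:q}.

(ii) Let $u:=(\kappa-c_1)_+$. In $B$ we have $\rho u\ge\kappa u\ge u^2$. We test \eqref{Eqn:DD2} with $\lambda^{-2}\eta^2u$ and insert $\nabla V=\nabla c_1/c_1-G_1$. This gives
\[
\frac1{\lambda^2}\int_\Omega\eta^2u^2\dx+\int_{\{c_1<\kappa\}}\eta^2\frac{|\nabla c_1|^2}{c_1}\dx\le\int_{\{c_1<\kappa\}}\eta^2G_1\cdot\nabla c_1\dx+2\int_\Omega\eta u|\nabla\eta||\nabla V|\dx .
\]
Young's inequality, applied to both terms on the right, proves the claim.
\end{proof}

\begin{Lemma}[Uniform bounds and compactness]\label{Lemma:APriori}
Under the assumptions of Theorem \ref{Th:Limit}:
\begin{itemize}
\item[(i)] $c_i^\lambda\log c_i^\lambda$ and $\lambda^2|\nabla V^\lambda|^2$ are bounded in $L^\infty(0,T;L^1(\Omega))$, and $\sqrt{c_i^\lambda}\,G_i^\lambda$ is bounded in $L^2(Q)$;
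\item[(ii)] $\rho^\lambda\to0$ in $L^1(Q)$;
\item[(iii)] $(c^\lambda)$ is relatively compact in $L^1(Q)$.
\end{itemize}
\end{Lemma}

\begin{proof}
We omit the index $\lambda$ on the solutions.

(i) By Young's inequality and \ref{A4}, inequality \eqref{Eqn:W2} implies
\[
\calE_\lambda(t)+\frac12\int_0^t\!\int_\Omega\sum_ia_ic_i|G_i|^2\dx\ds\le K+K\int_0^t\!\int_\Omega|c|\dx\ds .
\]
Since $\int_\Omega|c|\dx\le\calE_\lambda+K$, Gr\"onwall's lemma applies. In particular, $c$ is equi-integrable.

(ii) Let $\eta\in C_c^\infty(\Omega;[0,1])$ and $\tilde\sfC\in C^\infty(\overline\Omega)$, and set $\tilde\rho:=q+\tilde\sfC$. We test \eqref{Eqn:DD2} with $\eta\arctan\tilde\rho$. By \eqref{Eqn:q} and (i),
\[
\int_Q\eta\rho\arctan\tilde\rho\dx\dt\le\frac{\lambda^2}2\int_Q\sum_ic_i|G_i|^2\dx\dt+K_{\eta,\tilde\sfC}\,\lambda^2\norm{\nabla V}_{L^1(Q)}\le K_{\eta,\tilde\sfC}\,\lambda .
\]
The function $y\arctan y$ is Lipschitz and $\arctan$ is bounded, so
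\[
|\rho\arctan\rho-\rho\arctan\tilde\rho|\le K|\sfC-\tilde\sfC|.
\]
Letting $\lambda\to0$ and then $\tilde\sfC\to\sfC$ in $L^1(\Omega)$, we find $\int_Q\eta\rho\arctan\rho\dx\dt\to0$. Thus $\rho\to0$ in measure, and by equi-integrability in $L^1(Q)$.

(iii) Let $w:=\sqrt{c_1c_2}$. By (i), the gradient
\[
\nabla w=\tfrac12\big(\sqrt{c_2}\,\sqrt{c_1}G_1+\sqrt{c_1}\,\sqrt{c_2}G_2\big)
\]
is bounded in $L^1(Q)$. Moreover, $c_1=\frac12(\sqrt{q^2+4w^2}-q)$ is a Lipschitz function of $w$ and of $q=\rho-\sfC$. Let $\Omega'\Subset\Omega$, and let $\psi_\delta$ be a mollifier in space of small radius $\delta$. Then
\[
\norm{c_1-\psi_\delta*c_1}_{L^1((0,T)\times\Omega')}\le K\Big(\delta+\sup_{|y|\le\delta}\norm{\sfC(\cdot+y)-\sfC}_{L^1(\Omega')}+\norm{\rho}_{L^1(Q)}\Big).
\]
For fixed $\delta$, equation \eqref{Eqn:DD1} and (i) bound $\psi_\delta*c_1$ in $W^{1,1}((0,T)\times\Omega')$. Together with (ii), this gives relative compactness of $c_1$ in $L^1((0,T)\times\Omega')$. Equi-integrability extends it to $L^1(Q)$. Finally, $c_2=c_1+\rho-\sfC$.
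\end{proof}

\subsection{Limit passage \texorpdfstring{$\lambda\to0$}{lambda to 0}}

\begin{proof}[Proof of Theorem \ref{Th:Limit}]
By Lemma \ref{Lemma:APriori} there is a subsequence along which
\[
c^\lambda\to c\ \text{ in }L^1(Q)\text{ and a.e.},\qquad c^\lambda(t)\to c(t)\ \text{ in }L^1(\Omega)\text{ for a.e.\ }t,
\]
and $\Xi_i^\lambda:=\sqrt{c_i^\lambda}\,G_i^\lambda\wto\Xi_i$ in $L^2(Q)$. The limit is neutral, and $c_i\log c_i\in L^\infty(0,T;L^1(\Omega))$ by Fatou's lemma. Set $G_i:=\Xi_i/\sqrt{c_i}$ where $c_i>0$, and $G_i:=0$ elsewhere.

\textit{Step 1: Balance laws and energy.} Since $\sqrt{c_i^\lambda}\to\sqrt{c_i}$ in $L^2(Q)$, the fluxes $c_i^\lambda G_i^\lambda$ converge weakly in $L^1(Q)$ to $c_iG_i$. For $\zeta\in\calZ$, dominated convergence in time shows that $\sqrt{c_i^\lambda}\,\nabla\zeta$ converges in $L^2(Q)$ and that $c_i^\lambda\pl_t\zeta$ converges in $L^1(Q)$. Also $R(c^\lambda)\to R(c)$ in $L^1(Q)$. This proves \eqref{Eqn:W1}.

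In \eqref{Eqn:W2} we drop the field energy at time $t$. The terms containing boundary data converge. We use weak lower semicontinuity for $|\Xi_i^\lambda|^2$, noting that $c_i|G_i|^2\le|\Xi_i|^2$. We use Fatou's lemma for the entropy and for $R(c^\lambda)\log(c_1^\lambda c_2^\lambda)\ge0$. Thus (a) of Definition \ref{Def:QN} holds.

\textit{Step 2: The product rule at a fixed time.} The potentials have no compactness in time, so we first argue for fixed $t$. Choose $t$ such that $c^\lambda(t)\to c(t)$ in $L^1(\Omega)$, outside the null sets occurring above. Let $(\xi_1,\xi_2)$ be the weak $L^2(\Omega)$-limit of any subsequence of $\Xi^\lambda(t)$. By Fatou's lemma, such subsequences exist for a.e.\ $t$.

The quotients $s_i(c):=\theta/\sqrt{c_i}$ are given by
\[
s_1(c)=\frac{\sqrt{c_1}\,c_2}{1+c_1c_2}\le\sqrt{c_2},\qquad s_2(c)=\frac{c_1\sqrt{c_2}}{1+c_1c_2}\le\sqrt{c_1}.
\]
They are continuous on $[0,\infty)^2$ and vanish where $\theta=0$. Hence $s_i(c^\lambda)\to s_i(c)$ in $L^2(\Omega)$. Along our subsequence it follows that
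\[
\theta^\lambda G_i^\lambda\wto s_i(c)\xi_i,\qquad\nabla\theta^\lambda=(1-\theta^\lambda)\sum_i\theta^\lambda G_i^\lambda\wto(1-\theta)\sum_is_i(c)\xi_i\qquad\text{in }L^1(\Omega).
\]
Thus $\theta^\lambda\wto\theta$ in $W^{1,1}(\Omega)$ and $\theta-\theta^\rmD\in W^{1,1}_\rmD$. Since $\varphi_i^\lambda-\varphi_i^\rmD\in H^1_\rmD$, Lemma \ref{Lemma:Closed} applies, and we obtain
\begin{equation}\label{Eqn:Cluster}
\nabla\theta=(1-\theta)\sum_is_i(c)\xi_i,\qquad s_i(c)\xi_i-\theta\nabla\varphi_i^\rmD\in\calG(\theta)\quad(i=1,2).
\end{equation}

\textit{Step 3: Identification of the fluxes.} By Lemma \ref{Lemma:Linear}, and by Lemma \ref{Lemma:Closed} with a fixed weight, the pairs $\xi\in L^2(\Omega)^{2d}$ satisfying \eqref{Eqn:Cluster} form a closed convex set. Lemma \ref{Lemma:Hull} therefore shows that $\Xi(t)$ satisfies \eqref{Eqn:Cluster} for a.e.\ $t$. As $s_i(c)\Xi_i=\theta G_i$, this gives (b) and (c), and (i) is proved.

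\textit{Step 4: Majority carriers.} Let $\sfC\ge2\kappa>0$ a.e.\ in $B$, let $B'\Subset B$ be a ball, and let $t$ and $\xi$ be as in Step 2. We now use the weight $\vartheta^\lambda:=\min\{c_1^\lambda/\kappa,1\}$. By Lemma \ref{Lemma:Level}(ii), it is bounded in $H^1(B')$ along the subsequence. Its limit is $1$, because $c_1\ge\sfC\ge2\kappa$.

Since $\vartheta^\lambda/\sqrt{c_1^\lambda}\le\kappa^{-1/2}$, we also have $\vartheta^\lambda G_1^\lambda\wto\xi_1/\sqrt{c_1}$ in $L^2(B')$. We apply Lemma \ref{Lemma:Closed} on $B'$, with empty Dirichlet boundary. It yields a function $\nu$ such that $\nabla S_L(\nu)\to\xi_1/\sqrt{c_1}$ in $L^1(B')$ as $L\to\infty$. So $\xi_1/\sqrt{c_1}$ is curl-free in $B$.

This is a closed linear condition on $\xi$. By Lemma \ref{Lemma:Hull}, the field $G_1(t)\in L^2(B)$ is curl-free for a.e.\ $t$, and hence a gradient. The statement for $G_2$ follows by exchanging the species and replacing $(V,\sfC)$ by $(-V,-\sfC)$.
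\end{proof}

\section{Convergence rate and uniqueness of quasi-neutral solutions}\label{Sec:Stab}

\subsection{The stability estimate}

We fix a regular solution, on which the constants may now depend. We treat solutions for $\lambda>0$ and bipolar weak solutions for $\lambda=0$ together; for the latter, $\rho=0$. Put
\[
b(t):=1+\sum_i\norm{\nabla\bar\varphi_i(t)}_{L^\infty},\qquad\beta(t):=1+\sum_i\norm{\pl_t\bar\varphi_i(t)}_{L^\infty}.
\]
Under the assumptions of Theorem \ref{Th:Stab}(ii), we add $\sum_i\norm{\pl_t\bar\varphi_i(t)}_{H^1}$ to $\beta$. Then $b^4,\beta\in L^1(0,T)$ and $|\pl_t\bar c|+|\pl_t\bar V|\le K\beta$.

The function $\bar V-V^\rmD$ is not an admissible test function for the Poisson equation. The resulting error is measured by
\[
\omega_\lambda(f):=\inf_{g\in H^1_\rmD}\big(\norm{f-g}_{L^2}^2+\lambda^2\norm{\nabla g}_{L^2}^2\big).
\]

\begin{Lemma}\label{Lemma:Charge}
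\begin{itemize}
\item[(i)] If $|f|\le M$, then $\big|\int_\Omega\rho f\dx\big|\le\frac12\calM_\lambda+K_M\big(\omega_\lambda(f)+\lambda^2\big)$.
\item[(ii)] The numbers
\[
\varepsilon_\lambda:=\lambda^2+\sup_{t\in[0,T]}\omega_\lambda\big(\bar V(t)-V^\rmD\big)+\int_0^T\beta\,\omega_\lambda(\pl_t\bar V/\beta)\dt
\]
satisfy $\varepsilon_\lambda\to\varepsilon_0=0$. Under the assumptions of Theorem \ref{Th:Stab}(ii), $\varepsilon_\lambda\le K\lambda$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $\lambda>0$. By truncation, the infimum may be restricted to $|g|\le M$. Since $\rho=z\cdot(c-\bar c)$, equation \eqref{Eqn:DD2} gives
\[
\int_\Omega\rho f\dx=\lambda^2\int_\Omega\nabla V\cdot\nabla g\dx+\sum_i\int_\Omega(c_i-\bar c_i)z_i(f-g)\dx .
\]
The first term has modulus at most $\frac{\lambda^2}4\norm{\nabla(V-V^\rmD)}_{L^2}^2+K\lambda^2(1+\norm{\nabla g}_{L^2}^2)$. For the second we use Fenchel's inequality
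\[
(c_i-\bar c_i)s\le c_i\log(c_i/\bar c_i)-c_i+\bar c_i+\bar c_i(e^s-1-s)
\]
with $s=\pm2z_i(f-g)$. This bounds its modulus by $\frac12\calH+K_M\norm{f-g}_{L^2}^2$.

(ii) By density, $\omega_\lambda(f)\to\omega_0(f)=0$ for every $f\in L^2(\Omega)$. The convergence is uniform on compact sets, because $\omega_\lambda^{1/2}$ is $1$-Lipschitz on $L^2(\Omega)$. As $\bar V\in C([0,T];L^2(\Omega))$, the supremum tends to zero. The integral does so by dominated convergence.

Under the stronger assumptions, both $\bar V-V^\rmD$ and $\pl_t\bar V/\beta=\pl_\varphi\mathsf V(\sfC,\bar\varphi)\cdot\pl_t\bar\varphi/\beta$ have the form $f=\Phi(\sfC,u)$. Here $\Phi$ is smooth, and the vector-valued function $u$ is bounded in $H^1\cap L^\infty$ uniformly in $t$. Let $\sfC_\lambda$ be the mollification at scale $\lambda$ of a bounded $BV$-extension of $\sfC$. Then
\[
\norm{\sfC-\sfC_\lambda}_{L^2}^2\le K\lambda,\qquad\norm{\nabla\sfC_\lambda}_{L^2}^2\le\norm{\nabla\sfC_\lambda}_{L^\infty}\norm{\nabla\sfC_\lambda}_{L^1}\le K/\lambda .
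\]
The boundary strip of width $\lambda$ has measure at most $K\lambda$. Hence the choice
\[
g=\min\{1,\operatorname{dist}(\cdot,\pl\Omega)/\lambda\}\,\Phi(\sfC_\lambda,u)
\]
gives $\omega_\lambda(f)\le K\lambda$.
\end{proof}

Next we construct the weight for the product rule. We work at a fixed time and set
\[
\delta_i:=G_i-\nabla\bar\varphi_i,\qquad\ell_i:=\log(c_i/\bar c_i),\qquad y:=\Pi\ell,\qquad\Lambda:=\sqrt{\calH\calD}+b\calH,
\]
where $\Pi$ is the orthogonal projection of $\R^N$ onto $z^\perp$. For $\lambda>0$ we have $y=\Pi(\varphi-\bar\varphi)$, so $y$ contains neither $V$ nor $\bar V$.

Fix $\phi\in C^1_c(z^\perp;[0,1])$ with $\phi=1$ near $0$, and $\psi\in C_c^1(\R;[0,1])$ with $\psi=1$ on $[-q_0,q_0]$. Define
\[
\chi:=\phi(y)\psi(q),\qquad A:=\{y\in\operatorname{supp}\phi,\ q\in\operatorname{supp}\psi\}\subset\Omega .
\]
Points where a concentration vanishes are not in $A$, and $\chi:=0$ there. By \ref{A1}, the map $c\mapsto(\Pi\log c,z\cdot c)$ is a diffeomorphism from $(0,\infty)^N$ onto $z^\perp\times\R$. Therefore
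\begin{equation}\label{Eqn:A}
K^{-1}\le c_i\le K\quad\text{on }A,\qquad\sum_i\int_A|\delta_i|^2\dx\le K\calD .
\end{equation}
Finally, let $E:=\{|c-\bar c|\le\kappa\}$, where the constant $\kappa>0$ is so small that $c_i\ge\bar c_i/2$, $|q|<q_0$ and $\chi=1$ on $E$. Then
\begin{equation}\label{Eqn:E}
|c-\bar c|^2\le Kh\quad\text{on }E,\qquad1+|c|\le Kh\quad\text{on }\Omega\setminus E .
\end{equation}

\begin{Lemma}[Product rule]\label{Lemma:Cutoff}
For a.e.\ $t$ the following holds.
\begin{itemize}
\item[(i)] There is a measurable $\nu:\Omega\to\R$ such that $\delta_i=\nabla y_i+z_i\nabla\nu$ on $A$. The functions $\chi y_i$ and $\chi S(\nu)$, $S\in\calT$, belong to $W^{1,1}_\rmD$, and their gradients are given by the product rule. If $\Gamma_\rmD=\emptyset$, we may take $\nu$ with median zero.
\item[(ii)] $\norm{\nabla\chi}_{L^1(\Omega)}\le K\Lambda$.
\item[(iii)] The total current $\bar I:=\sum_iz_i\bar J_i$ satisfies
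\[
\Big|\int_\Omega\chi\,\bar I\cdot\nabla\nu\dx\Big|\le\frac14\calD+Kb^4\calH .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $\lambda>0$, take $\nu:=z\cdot(\varphi-\bar\varphi)/|z|^2\in H^1_\rmD$.

For $\lambda=0$ we have $\psi(q)=1$ and $y_1=y_2=\frac12\log(c_1c_2/(\bar c_1\bar c_2))$. Let $\bar\theta:=\bar c_1\bar c_2/(1+\bar c_1\bar c_2)$. This function is Lipschitz in $x$, stays in a compact subset of $(0,1)$, and satisfies $\theta-\bar\theta\in W^{1,1}_\rmD$. The quantities $\chi$, $\chi/\theta$ and $\chi y_i$ are $C^1$-functions of $(\theta,\bar\theta)$, and the last one vanishes for $\theta=\bar\theta$. Definition \ref{Def:QN}(b) gives $\nabla y_i=\frac12(\delta_1+\delta_2)$ on $A$. By (c) and Lemma \ref{Lemma:Linear}, the field $\frac12\theta(\delta_2-\delta_1)$ lies in $\calG(\theta)$; let $\nu$ be a potential. Multiplying $\theta S(\nu)$ by $\chi/\theta$ and using \eqref{Eqn:Product} proves the claim.

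If $\Gamma_\rmD=\emptyset$, any constant may be added to $\nu$.

(ii) The set $\{|q|>q_0\}$ is empty for $\lambda=0$, and it is always disjoint from $E$. By \eqref{Eqn:A}, Lemma \ref{Lemma:Level}(i) and \eqref{Eqn:E},
\[
\int_\Omega|\nabla\chi|^2\dx\le K\calD+K\int_{\{|q|>q_0\}}\sum_ic_i|G_i|^2\dx\le K(\calD+b^2\calH).
\]
Since $\nabla\chi=0$ a.e.\ on $E$ and $|\Omega\setminus E|\le K\calH$, the Cauchy--Schwarz inequality gives (ii).

(iii) Neutrality and \ref{A4} imply
\begin{equation}\label{Eqn:Orth}
\sum_iz_i\big(\pl_t\bar c_i+R(\bar c)\big)=0 .
\end{equation}
So \eqref{Eqn:Reg} gives $\int_\Omega\bar I\cdot\nabla\zeta\dx=0$ for all $\zeta\in W^{1,1}_\rmD$. With $\zeta=\chi S_L(\nu)$ we find
\[
\int_\Omega\chi\bar I\cdot\nabla\nu\dx=-\int_\Omega S_L(\nu)\,\bar I\cdot\nabla\chi\dx+\int_\Omega\chi\big(1-S_L'(\nu)\big)\bar I\cdot\nabla\nu\dx .
\]
By \eqref{Eqn:A} we have $\int_A|\nabla\nu|^2\dx\le K\calD$. Thus
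\begin{equation}\label{Eqn:Current}
\Big|\int_\Omega\chi\bar I\cdot\nabla\nu\dx\Big|\le Kb\Big(L\Lambda+\calD^{1/2}\Big(\int_{\{|\nu|>L\}}\chi\dx\Big)^{1/2}\Big).
\end{equation}
To bound the last integral, we apply \eqref{Eqn:Poincare} to $f:=\chi S_L(\nu)|S_L(\nu)|$. This function lies in $W^{1,1}_\rmD$, and it has median zero if $\Gamma_\rmD=\emptyset$. We get
\[
\norm{f}_{L^1}\le KL^2\norm{\nabla\chi}_{L^1}+K\int_\Omega\chi|S_L(\nu)||\nabla\nu|\dx\le KL^2\Lambda+K\calD^{1/2}\norm{f}_{L^1}^{1/2}.
\]
Hence
\[
\int_{\{|\nu|>L\}}\chi\dx\le L^{-2}\norm f_{L^1}\le K(\Lambda+L^{-2}\calD),
\]
and the right-hand side of \eqref{Eqn:Current} is at most $K_1b(L\Lambda+\calD/L)$, with $K_1\ge1$ independent of $L$. We choose $L=8K_1b$. Young's inequality gives $8K_1^2b^2\Lambda\le\frac18\calD+Kb^4\calH$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Stab}]
\textit{Step 1: The modulated energy.} Define
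\[
\calF:=\calE_\lambda-\sum_i\int_\Omega c_i(\bar\varphi_i-\varphi_i^\rmD)\dx+\int_\Omega\sum_i\bar c_i-\sfC(\bar V-V^\rmD)\dx .
\]
Since $\bar\varphi_i-\varphi_i^\rmD=\log(\bar c_i/c_i^\rmD)+z_i(\bar V-V^\rmD)$, we have $\calF=\calM_\lambda-\int_\Omega\rho(\bar V-V^\rmD)\dx$. By Lemma \ref{Lemma:Charge},
\begin{equation}\label{Eqn:FM}
|\calF-\calM_\lambda|\le\tfrac12\calM_\lambda+K\varepsilon_\lambda .
\end{equation}
The neutrality of $\bar c$ yields the identities
\[
\pl_t\Big(\sum_i\bar c_i-\sfC\bar V\Big)=\sum_i\bar c_i\pl_t\bar\varphi_i,\qquad
\sum_i(c_i-\bar c_i)\pl_t\bar\varphi_i=\sum_i\Big(\frac{c_i}{\bar c_i}-1\Big)\pl_t\bar c_i+\rho\,\pl_t\bar V .
\]
We combine them with \eqref{Eqn:W2}, and with \eqref{Eqn:W1} for $\zeta=\bar\varphi_i-\varphi_i^\rmD$. For a.e.\ $t$ this gives
\begin{equation}\label{Eqn:Rel}
\calF(t)+\int_0^t\calD\ds\le\calF(0)-\int_0^t\Big(I_1+I_2+\int_\Omega\rho\,\pl_t\bar V\dx\Big)\ds,
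\end{equation}
where
\[
I_1:=\sum_i\int_\Omega a_ic_i\nabla\bar\varphi_i\cdot\delta_i\dx,\qquad
I_2:=\int_\Omega R(c)\sum_i\ell_i+\sum_i\Big(\frac{c_i}{\bar c_i}-1\Big)\pl_t\bar c_i\dx .
\]

\textit{Step 2: The flux term.} From \eqref{Eqn:A} and \eqref{Eqn:E} we get $|c_i-\chi\bar c_i|\le K\sqrt{hc_i}$ on each of the sets $E$, $A\setminus E$ and $\Omega\setminus A$. Hence
\[
I_1=\sum_i\int_\Omega\chi\bar J_i\cdot\delta_i\dx+O(b\Lambda)=\sum_i\int_\Omega\chi\bar J_i\cdot\nabla y_i\dx+\int_\Omega\chi\bar I\cdot\nabla\nu\dx+O(b\Lambda).
\]
We write $\chi\nabla y_i=\nabla(\chi y_i)-y_i\nabla\chi$. The second part contributes $O(b\Lambda)$ by Lemma \ref{Lemma:Cutoff}(ii). For the first we use \eqref{Eqn:Reg} with $\zeta=\chi y_i$. By \eqref{Eqn:Orth}, $y$ can be replaced by $\ell$ in the result. Thus
\begin{align*}
-I_1-I_2={}&-\int_\Omega\chi\bar I\cdot\nabla\nu\dx+\sum_i\int_\Omega\Big(\chi\ell_i-\frac{c_i}{\bar c_i}+1\Big)\pl_t\bar c_i\dx\\
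&+\int_\Omega\big(\chi R(\bar c)-R(c)\big)\sum_i\ell_i\dx+O(b\Lambda).
\end{align*}

\textit{Step 3: Conclusion.} We claim that
\[
\Big|\chi\ell_i-\frac{c_i}{\bar c_i}+1\Big|\le Kh,\qquad\big(\chi R(\bar c)-R(c)\big)\sum_i\ell_i\le Kh .
\]
On $E$, both expressions are $O(|c-\bar c|^2)$. On $\Omega\setminus E$, the function $\chi\ell_i$ is bounded, and \ref{A4} gives $-R(c)\sum_i\ell_i\le K(1+|c|)$. So the claim follows from \eqref{Eqn:E}. Together with Lemma \ref{Lemma:Cutoff}(iii) and Young's inequality, it yields
\[
-I_1-I_2\le\tfrac12\calD+K(b^4+\beta)\calH .
\]
The last term in \eqref{Eqn:Rel} is estimated by Lemma \ref{Lemma:Charge}(i) with $f=\pl_t\bar V/\beta$. Using also \eqref{Eqn:FM}, we arrive at
\[
\calM_\lambda(t)+\int_0^t\calD\ds\le3\calM_\lambda(0)+K\varepsilon_\lambda+K\int_0^t(b^4+\beta)\calM_\lambda\ds\qquad\text{for a.e.\ }t.
\]
Gr\"onwall's lemma gives \eqref{Eqn:Stab}. The statements on $\varepsilon_\lambda$ are those of Lemma \ref{Lemma:Charge}(ii).
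\end{proof}

\subsection{The insulated one-dimensional device}

\begin{proof}[Proof of Corollary \ref{Cor:1D}]
We look for a solution with zero total current. For $v=\log(\bar c_1\bar c_2)$ this leads to
\begin{equation}\label{Eqn:Scalar}
\pl_t\mathsf n(\sfC,v)=\pl_xj-\mathsf R(\sfC,v),\qquad j=\mathsf m(\sfC,v)\pl_xv,\qquad j|_{x=0,1}=0,\qquad v(0)=v_0,
\end{equation}
where $\mathsf R:=R(\mathsf n,\mathsf p)$ satisfies $v\,\mathsf R\ge0$. A subscript $v$ denotes a derivative with respect to $v$. Note that $\mathsf n_v>0$.

\textit{Step 1: Approximation.} Choose smooth, uniformly bounded functions $\sfC_k\to\sfC$ in $L^1(0,1)$ that are constant near the endpoints. Choose $j_{0,k}\in C_c^\infty(0,1)$ converging in $H^1$ to $\mathsf m(\sfC,v_0)v_0'$. Define $v_{0,k}$ by
\[
\mathsf m(\sfC_k,v_{0,k})v_{0,k}'=j_{0,k},\qquad v_{0,k}(0)=v_0(0).
\]
By Gr\"onwall's lemma, $v_{0,k}$ exists on $[0,1]$ for large $k$ and converges uniformly to $v_0$.

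After even reflection, \eqref{Eqn:Scalar} with these data is a smooth periodic problem. The maximum principle gives $|v|\le\norm{v_{0,k}}_{L^\infty}$, so the equation is uniformly parabolic. The classical theory of scalar quasilinear equations \cite[Ch.~V]{LSU68} provides a smooth solution $v_k$ on $[0,T]$.

\textit{Step 2: Uniform estimates.} We omit the index $k$. The function $u:=\pl_tv$ solves
\[
\pl_t(\mathsf n_vu)=\pl_x\big(\mathsf m\,\pl_xu+\mathsf m_v\,\pl_xv\,u\big)-\mathsf R_vu
\]
with zero flux at the endpoints, and $u(0)$ is bounded in $L^2$ uniformly in $k$. Testing with approximations of $\operatorname{sign}u$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int_0^1\mathsf n_v|u|\dx\le K\int_0^1|u|\dx .
\]
Hence $\norm{u(t)}_{L^1}\le K$. By \eqref{Eqn:Scalar} we get $|j|\le\norm{\pl_xj}_{L^1}\le K$, and thus $|\pl_xv|\le K$. Testing with $u$ now gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_0^1\mathsf n_vu^2\dx+\int_0^1\mathsf m|\pl_xu|^2\dx\le K\int_0^1|u||\pl_xu|+u^2+|u|^3\dx .
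\]
Since $\int_0^1|u|^3\dx\le K\norm u_{L^\infty}^2\le K\norm u_{L^2}\norm u_{H^1}$, the function $u$ is bounded in $L^2(0,T;H^1)$.

A subsequence of $(v_k)$ therefore converges uniformly to a weak solution $v$ of \eqref{Eqn:Scalar} with $\pl_xv\in L^\infty(Q)$ and $v\in H^1(0,T;H^1)$. Set
\[
\bar\varphi_1(t,x):=\int_0^x\frac{\mathsf m\,\pl_xv}{a_1\mathsf n}\,\mathrm dx',\qquad\bar\varphi_2:=v-\bar\varphi_1 .
\]
These functions have the same regularity as $v$. They satisfy $\bar c=(\mathsf n,\mathsf p)$ and $\bar J_1=\bar J_2=j$, so they form a regular solution. Testing \eqref{Eqn:Reg} with $\bar\varphi_i$ gives \eqref{Eqn:W2}, so it is also a weak solution. As $\calM_\lambda(0)=0$, Theorem \ref{Th:Stab} gives uniqueness and convergence. For $\sfC\in BV(0,1)$ it gives $\calM_\lambda\le K\lambda$, and hence the upper bound.

\textit{Step 3: The lower bound.} Let $\sfC\in BV(0,1)$ jump at $x_0\in(0,1)$. The function $v$ is bounded and Lipschitz in $x$, and $\mathsf n$ is strictly increasing in $\sfC$. So there are $\gamma>0$ and a neighbourhood of $x_0$ in which, for all $t$, any two values of $\sqrt{\bar c_1(t)}$ on opposite sides of $x_0$ differ by at least $3\gamma$.

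By Lemma \ref{Lemma:APriori}(i), we have $\int_0^1c_1|G_1|^2\dx\le K$ on a set of times of measure at least $T/2$. Fix such a time, and let $U:=(x_0-\kappa\lambda,x_0+\kappa\lambda)$ with $\kappa\le1$. Since $\calM_\lambda\le K\lambda$, the oscillation of $V$ on $U$ is at most $K\sqrt\kappa$. The identity $\pl_x(\sqrt{c_1}e^{-V/2})=\frac12e^{-V/2}\sqrt{c_1}G_1$ then gives
\[
\sqrt{c_1(x)}\le e^{K\sqrt\kappa}\big(\sqrt{c_1(x')}+K\sqrt\lambda\big)\qquad\text{for all }x,x'\in U .
\]
Fix $\kappa$ small and let $\lambda$ be small. As $\bar c_1$ is bounded, the two halves of $U$ cannot both contain a point where $|\sqrt{c_1}-\sqrt{\bar c_1}|<\gamma$. Hence $e_\lambda^2\ge\gamma^2\kappa\lambda$.
\end{proof}

\section{Appendix}

The following fact is known from the theory of Young measures. We include a direct proof.

\begin{Lemma}\label{Lemma:Hull}
Let $X$ be a separable Hilbert space, and let $f_j\wto f$ in $L^2(0,T;X)$. Then, for a.e.\ $t$, the vector $f(t)$ lies in every closed convex set that contains all weak limits of subsequences of $(f_j(t))$.
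\end{Lemma}

\begin{proof}
For $M\in\mathbb N$, let $\chi_j^M$ be the indicator function of $\{t:\norm{f_j(t)}\le M\}$. Along a diagonal subsequence,
\[
(\chi_j^Mf_j,\chi_j^M)\wto(f^M,\chi^M)\quad\text{in }L^2(0,T;X\times\R)\text{ for every }M.
\]
By Chebyshev's inequality, $(f^M,\chi^M)\to(f,1)$ in $L^1$ as $M\to\infty$, and hence a.e.\ along a subsequence. Fatou's lemma, applied on arbitrary measurable sets of times, gives
\[
\langle\xi,f^M(t)\rangle-\alpha\chi^M(t)\le\limsup_{j\to\infty}\chi_j^M(t)\big(\langle\xi,f_j(t)\rangle-\alpha\big).
\]
Outside one null set of times, this holds for all $M$ and all $(\xi,\alpha)$ in a countable dense subset of $X\times\R$. Both sides are Lipschitz in $(\xi,\alpha)$, so it holds for all $(\xi,\alpha)$.

Suppose that all weak subsequential limits of $(f_j(t))$ lie in $\{\langle\xi,\cdot\rangle\le\alpha\}$. Then the right-hand side is nonpositive, because bounded sequences in $X$ have weakly convergent subsequences. Letting $M\to\infty$ gives $\langle\xi,f(t)\rangle\le\alpha$. The claim follows from the Hahn--Banach theorem.
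\end{proof}

\end{document}
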